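\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\fG}{{\mathfrak G}}
\newcommand{\fV}{{\mathfrak V}}
\newcommand{\fY}{{\mathfrak Y}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\alg}{{\rm alg}}
\newcommand{\tor}{{\rm tor}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\begin{document}

\title[Manin-Mumford in positive characteristic]
{A short proof of the Manin-Mumford theorem in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Manin-Mumford theorem for semiabelian varieties in
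characteristic $p$, for torsion of all orders, by lifting periodic points
from finite fields and deducing that a Galois group is commutative.
\end{abstract}

\maketitle

\section{Introduction}
The Manin-Mumford conjecture, proved by Raynaud~\cite{Ray}, says that in
characteristic zero an irreducible subvariety of an abelian variety with a
dense set of torsion points is a translate of an abelian subvariety. Over
$\FF_p^\alg$ every point is torsion, so in characteristic $p$ one must also
allow subvarieties which come from finite fields. Scanlon~\cite{Sc} and Pink
and Roessler~\cite{PR2} showed that there are no further exceptions, even in
semiabelian varieties. This note gives a simpler proof of their theorem.

Both of those proofs start from Hrushovski's idea~\cite{HrMM} of making the
torsion points satisfy a difference equation, and in both the main work is a
classification theorem. Scanlon uses the dichotomy theorem for difference
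fields~\cite{CHP} and the structure of the groups definable in them. Pink and
Roessler classify the subvarieties invariant under an isogeny, using formal
groups. Recently Lin, Lu and Yap~\cite{LLY} obtained another proof from
Arakelov theory over globally valued fields. Scanlon also reports an elementary
proof found by a student group at the 2003 Arizona Winter School, following
Pillay's method of algebraic $\sigma$-groups (for the method see~\cite{KP}).
We have not seen a written account of that group's argument.

The present proof needs no such classification, and it uses no model theory,
formal groups, jet spaces or Arakelov theory. One may assume that the
subvariety $X$ has dense torsion and trivial stabilizer and that it generates
the ambient group $G$. We show that every torsion point of $G$ is then a sum of
torsion points of any given dense open subset of $X$ (Lemma~\ref{generate}).
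A few lines of group theory now force the Galois action on the $\ell$-power
torsion to be commutative for a large prime $\ell$ (Lemma~\ref{abelian}). From
this point on $X$ plays no role. Two classical finiteness theorems, of
Katz-Lang and of Lang-N\'eron, show that $G$ comes from a finite field, and the
theorem follows. Torsion of $p$-power order needs no separate treatment beyond
one sentence in Lemma~\ref{frob}.

As far as we know, Lemma~\ref{generate} and its use to obtain commutativity are
new. The tools are not. Lemma~\ref{frob} is the common first step
of~\cite{Sc,PR2}. The companion matrix in Lemma~\ref{invariant}, and the
relation between stabilizer and degree used in Lemma~\ref{lift}, come
from~\cite{PR1}. Lifting periodic points by a dimension count is taken from
Fakhruddin~\cite[proof of Theorem~5.1]{Fak}. The computation in
Lemma~\ref{rigid} is Boxall's~\cite{Box}; Roessler~\cite{Roe} applied it to the
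Manin-Mumford conjecture in characteristic zero. The group theory in
Lemma~\ref{abelian} is in the spirit of Serre's work on the independence of
$\ell$-adic representations~\cite{Ser}. For abelian varieties,
Lemma~\ref{isotrivial} is the argument behind Grothendieck's theorem on complex
multiplication in characteristic $p$ (see~\cite{OoCM}). All of these lemmas are
proved below.

\section{Statement of the main theorem}

Throughout, $K$ is an algebraically closed field of characteristic $p>0$ and
$k := \FF_p^\alg \subseteq K$. Varieties and algebraic groups over $K$ are
identified with their sets of $K$-points. In particular stabilizers, inverse
images and the torsion groups $G[n]$ are understood as sets of $K$-points. For
a subset $Z$ of a commutative algebraic group, $Z_\tor$ is the set of torsion
points lying in $Z$. The following notion goes back to~\cite{HrML}.

\begin{Def}
An irreducible closed subvariety $X$ of a commutative algebraic group $G$ over
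$K$ is \emph{special} if $X = a + h^{-1}(X_0)$, where
\begin{itemize}
\item $a$ is a point of $G$ and $H$ is an algebraic subgroup of $G$,
\item $H_0$ is an algebraic group and $X_0 \subseteq H_0$ is a closed
subvariety, both defined over $k$, and
\item $h:H \to H_0$ is a homomorphism of algebraic groups over $K$.
\end{itemize}
\end{Def}

\begin{thm}[Scanlon, Pink-Roessler]
\label{main}
For every closed subvariety $X$ of a semiabelian variety $G$ over $K$, the
Zariski closure of $X_\tor$ is a finite union of special subvarieties.
\end{thm}

\section{The proof}

Besides the basic theory of schemes and of semiabelian varieties, we use three
classical theorems.

\begin{itemize}
\item \emph{Weil}~\cite[\S 21]{Mum}. The Frobenius endomorphism of an abelian
variety over $\FF_q$ is annihilated by a monic integer polynomial whose complex
roots have absolute value $\sqrt{q}$.
\item \emph{Katz-Lang}~\cite[Theorem~1]{KL}. If $S$ is a smooth geometrically
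connected variety over a finite subfield of $k$, then the image of $\pi_1(S_k)$
in $\pi_1(S)^{\rm ab}$ is the product of a finite group and a pro-$p$ group.
\item \emph{Lang-N\'eron}~\cite{LN,Con}. If $A$ is an abelian variety over a
finitely generated extension $L$ of $k$, then there are an abelian variety $B$
over $k$ and a homomorphism $\tr:B_L \to A$ such that $A(L)/\tr(B(k))$ is
finitely generated. In particular, as $B(k)$ is a torsion group,
$A(L)/A(L)_\tor$ is finitely generated.
\end{itemize}

\subsection{Reduction of the torsion}

Let $G$ be a semiabelian variety over $K$. Choose a finitely generated subring
$R \subseteq K$, smooth over $\FF_p$, over which $G$ has a model $\fG$ that is
an extension of an abelian scheme by a split torus. We may enlarge $R$ so that
it contains any given finite subset of $K$. Multiplication by $n \neq 0$ on
$\fG$ is finite, and it is \'etale if $p \nmid n$. A nonsingular $d \times d$
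integer matrix therefore defines a finite endomorphism of $\fG^d$, as one sees
by composing it with its adjugate.

Let $F$ be the fraction field of $R$, let $\overline{R} \subseteq F^\alg$ be
the integral closure of $R$ in $K$, and let $\Pi$ be the profinite group
$\Aut(F^\alg/F)$. Since $\fG[n]$ is finite over $R$, we have
$G_\tor \subseteq \fG(\overline{R})$. The residue fields of $R$ at maximal
ideals are finite, so we may choose a homomorphism $s:\overline{R} \to k$.
Writing $\fG_s$ for the corresponding fibre, we obtain a reduction homomorphism
$$\rho:G_\tor \to \fG_s(k).$$
We use the same letter for reduction on powers of $G$. Because $R$ is normal,
the usual conjugacy theorem for integral extensions~\cite[V, \S 2.3]{Bou} gives:
\begin{itemize}
\item[$(*)$] every homomorphism $\overline{R} \to k$ which agrees with $s$ on
$R$ has the form $s \circ \tau$ with $\tau \in \Pi$.
\end{itemize}

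\begin{lem}
\label{frob}
For all sufficiently large $R$ and every choice of $s$, the map $\rho$ is
injective. Moreover, there are then $\sigma \in \Pi$ and a monic
$P \in \ZZ[z]$, all of whose complex roots have absolute value greater than
$1$, such that $P(\sigma)$ annihilates $G_\tor$.
\end{lem}
\begin{proof}
For a prime $\ell \neq p$ the scheme $\fG[\ell]$ is finite \'etale, so $\rho$
is injective on $G[\ell]$. Once $R$ is large enough, the finitely many points
of $G[p]$ extend to pairwise disjoint sections of $\fG$, so $\rho$ is injective
on $G[p]$ too. Thus $\ker\rho$ has no element of prime order, and it is
trivial.

Let $\FF_q := s(R)$. By $(*)$ there is $\sigma \in \Pi$ with
$s(\sigma c) = s(c)^q$ for all $c \in \overline{R}$. Thus $\rho$ intertwines
$\sigma$ with the Frobenius endomorphism of $\fG_s$. Frobenius acts as $q$ on
the split torus, so it is annihilated by $P(z) := (z-q)Q(z)$, where $Q$ is
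Weil's polynomial for the abelian quotient of $\fG_s$. As $\rho$ is injective,
$P(\sigma)$ annihilates $G_\tor$.
\end{proof}

\subsection{Lifting periodic points}

\begin{Def}
An irreducible closed subvariety $X \subseteq G$ is \emph{admissible} if
$X_\tor$ is dense in $X$, the stabilizer of $X$ is trivial, $0 \in X$, and $X$
lies in no proper algebraic subgroup of $G$.
\end{Def}

\begin{lem}
\label{invariant}
Let $X \subseteq G$ be admissible. For some $d \geq 1$ there are an irreducible
closed subvariety $Y \subseteq X^d$ and a $d \times d$ integer matrix $M$ such
that
\begin{itemize}
\item $Y$ has trivial stabilizer in $G^d$ and $\pr_1(Y)$ is dense in $X$, and
\item $M(Y) = Y$ and all eigenvalues of $M$ have absolute value greater
than $1$.
\end{itemize}
\end{lem}
\begin{proof}
Take $R$ so large that $X$ is defined over $F$ and Lemma~\ref{frob} applies,
and extend $\sigma$ to an automorphism of $K$. Then $\sigma$ is a homeomorphism
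of $X$ which permutes $X_\tor$. Put $d := \deg P$ and
$j(x) := (x,\sigma x,\ldots,\sigma^{d-1}x)$. The companion matrix $M_0$ of $P$
satisfies $M_0\, j(x) = j(\sigma x)$ for $x \in G_\tor$, so it maps $j(X_\tor)$
onto itself. Being a finite morphism, it maps the closure $Z$ of $j(X_\tor)$
onto itself, and hence permutes the irreducible components of $Z$. Let $M$ be a
positive power of $M_0$ which maps each component onto itself.

As $X$ is irreducible, there is a component $Y$ of $Z$ for which
$D := \{x \in X_\tor : j(x) \in Y\}$ is dense in $X$. For each $i$ the
projection $\pr_i(Y)$ contains $\sigma^{i-1}(D)$, so it is dense in $X$. If
$(t_1,\ldots,t_d)$ stabilizes $Y$, then each $t_i$ therefore stabilizes $X$,
and so is zero.
\end{proof}

\begin{lem}
\label{lift}
Let $Y$ and $M$ be as in Lemma~\ref{invariant}. Take $R$ so large that $Y$ is
defined over $F$, and let $\fY \subseteq \fG^d$ be its closure, with the
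reduced structure. Then every point $y_0 \in \fY_s(k)$ at which $\fY$ is smooth
over $R$ lies in $\rho(Y_\tor)$.
\end{lem}
\begin{proof}
We first show that $y_0$ is periodic under $M$. The map $M:Y \to Y$ is
injective outside the finitely many proper closed subsets $Y \cap (Y+t)$ with
$0 \neq t \in \ker M$. Hence the finite dominant morphism $M:\fY \to \fY$
induces a purely inseparable extension of function fields. Its lift to the
normalization $\fY'$ of $\fY$ is then injective on points with values in any
field: by normality, it is given locally by ring extensions in which a
$p$-power of each element of the larger ring lies in the smaller one. Now
$\fY'$ is of finite type over $\FF_p$, so this lift permutes each of the finite
sets $\fY'(\FF_{p^n})$. As $y_0$ is the image of a point in one of these sets,
$M^m y_0 = y_0$ for some $m \geq 1$.

Let $\Phi \subseteq \fY$ be the fixed scheme of $M^m$, that is, the inverse
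image of the diagonal under $(1,M^m):\fY \to \fY \times_R \fY$. Put
$e := \dim Y$, so that $\dim \fY = \dim R + e$. By smoothness, the diagonal is
cut out by $e$ equations near $(y_0,y_0)$. By Krull's principal ideal theorem,
an irreducible component $C$ of $\Phi$ through $y_0$ has dimension at least
$\dim R$. On the other hand $\Phi$ is finite over $R$, because it is closed in
the kernel of the nonsingular matrix $M^m-1$ on $\fG^d$. Thus $C$, with its
reduced structure, is the spectrum of a domain $R'$ finite over $R$, and the
dimension bound shows that $R \to R'$ is injective.

Embed $R'$ in $\overline{R}$ over $R$. This gives a point
$y \in \Phi(\overline{R})$, which lies in $Y_\tor$ since it is killed by
$M^m-1$. The point $y_0$ is a homomorphism $R' \to k$ agreeing with $s$ on $R$.
It extends to the integral extension $\overline{R}$, and by $(*)$ the extension
is $s \circ \tau$ for some $\tau \in \Pi$. Then $\tau y \in Y_\tor$ and
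$\rho(\tau y) = y_0$.
\end{proof}

\begin{lem}
\label{generate}
If $X \subseteq G$ is admissible and $U$ is a dense open subset of $X$, then
$U_\tor$ generates the group $G_\tor$.
\end{lem}
\begin{proof}
Take $Y$ from Lemma~\ref{invariant} and let $V$ be the smooth locus of
$Y \cap \pr_1^{-1}(U)$. Then $V$ is dense and open in $Y$, and $\pr_1(V)$ is
dense in $X$. The closures of the sums $X + \cdots + X$ form an increasing
chain of irreducible sets. The chain stops at an algebraic subgroup, which must
be $G$. Hence some sum of copies of $\pr_1(V)$ contains a dense open subset $W$
of $G$. Since $W + W = G$, there is an $r$ for which
$$f:V^r \to G, \qquad (y_1,\ldots,y_r) \mapsto \textstyle\sum_i \pr_1(y_i)$$
is surjective.

Enlarge $R$ so that $Y$ and $V$ are defined over $F$ and Lemma~\ref{frob}
applies. Let $\fV$ be an open subscheme of $\fY$ with generic fibre $V$. After
inverting an element of $R$, we may assume that $\fV$ is smooth over $R$ and,
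by Chevalley's theorem, that $f:\fV^r \to \fG$ is surjective, the power being
taken over $R$. Now choose $s$.

Given $x \in G_\tor$, write $\rho(x) = \sum_i \pr_1(v_i)$ with
$v_i \in \fV_s(k)$. By Lemma~\ref{lift}, $v_i = \rho(y_i)$ for some
$y_i \in Y_\tor$. Since $y_i$ specializes to a point of the open set $\fV$, it
lies in $V$, and so $\pr_1(y_i) \in U_\tor$. Finally $x = \sum_i \pr_1(y_i)$,
because $\rho$ is injective.
\end{proof}

\subsection{Commutativity of the Galois action}

Fix an odd prime $\ell \neq p$ with $\ell > 2\dim G$. Recall that for every
prime $\lambda$, including $p$, the group $G[\lambda^\infty]$ is isomorphic to
$(\QQ_\lambda/\ZZ_\lambda)^n$ for some $n \leq 2\dim G$, so that its
endomorphisms are $n \times n$ matrices over $\ZZ_\lambda$.

\begin{lem}
\label{rigid}
Let $X \subseteq G$ be admissible and let $\gamma$ be an automorphism of the
group $G_\tor$ which preserves $X_\tor$. If $\gamma$ fixes every point of order
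$\ell$ and every point of order prime to $\ell$, then $\gamma = 1$.
\end{lem}
\begin{proof}
Since $X$ has trivial stabilizer,
$$U := X \smallsetminus \bigcup_{0 \neq t \in G[\ell]} (X-t)$$
is dense and open in $X$. By Lemma~\ref{generate} it suffices to show that
$\gamma$ fixes each $x \in U_\tor$.

Suppose that $\gamma x \neq x$. On $G[\ell^\infty]$ we have
$\gamma \equiv 1 \pmod{\ell}$, so the size of the orbit of $x$ is a power of
$\ell$. Some power $\delta$ of $\gamma$ therefore satisfies $\delta x \neq x$
and $\delta^\ell x = x$. The nonzero point $t := \delta x - x$ lies in
$G[\ell^\infty]$ and is killed by $1 + \delta + \cdots + \delta^{\ell-1}$.
Writing $\delta = 1 + \ell\alpha$ on $G[\ell^\infty]$, we find
$$1 + \delta + \cdots + \delta^{\ell-1} \equiv
\ell + \tbinom{\ell}{2}\ell\alpha \equiv \ell \pmod{\ell^2},$$
so this matrix is $\ell$ times an invertible one. Hence $\ell t = 0$. But
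$x + t = \delta x \in X$, which contradicts $x \in U$.
\end{proof}

\begin{lem}
\label{abelian}
Let $X \subseteq G$ be admissible, and take $R$ so large that $X$ and the
points of $G[\ell]$ are defined over $F$. Then the image of $\Pi$ in
$\Aut(G[\ell^\infty])$ is a commutative pro-$\ell$ group.
\end{lem}
\begin{proof}
The image consists of matrices congruent to $1$ modulo $\ell$, so it is
pro-$\ell$. It is therefore also the image of a Sylow pro-$\ell$ subgroup
$\Sigma$ of $\Pi$.

Let $\lambda \neq \ell$ be a prime. The image of $\Sigma$ in
$\Aut(G[\lambda^\infty]) = \GL_n(\ZZ_\lambda)$ meets the pro-$\lambda$ kernel
of reduction modulo $\lambda$ trivially, so it is a finite $\ell$-group. The
absolutely irreducible representations of such a group in characteristic zero
have degree a power of $\ell$. Since $n < \ell$, our representation splits over
$\QQ_\lambda^\alg$ into representations of degree one. Thus $\Sigma$ acts on
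$G[\lambda^\infty]$ through a commutative group.

It follows that a commutator of two elements of $\Sigma$ fixes every point of
order prime to $\ell$. It also fixes $G[\ell]$ and preserves $X_\tor$. By
Lemma~\ref{rigid} it acts trivially on $G[\ell^\infty]$.
\end{proof}

\subsection{Descent to a finite field}

\begin{lem}
\label{isotrivial}
Suppose that the image of $\Pi$ in $\Aut(G[\ell^\infty])$ is a commutative
pro-$\ell$ group. Then there are a semiabelian variety $G_0$ defined over $k$
and a bijective isogeny $h:G \to G_0$ over $K$.
\end{lem}
\begin{proof}
The scheme $S := \Spec R$ is smooth and geometrically connected over the finite
field $R \cap k$. The schemes $\fG[\ell^i]$ are finite \'etale over $S$, so
$\Pi$ acts on $G[\ell^\infty]$ through a pro-$\ell$ quotient of
$\pi_1(S)^{\rm ab}$. By the Katz-Lang theorem, $\Aut(F^\alg/Fk)$ acts through a
finite group. Thus $G[\ell^\infty] \subseteq G(L)$ for some finite extension
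$L$ of $Fk$. We regard $G$ as an extension over $L$ of an abelian variety $A$
by $T = \Gm^u$.

Let $\tr:B_L \to A$ be as in the Lang-N\'eron theorem. The group
$A[\ell^\infty]$ is the image of $G[\ell^\infty]$, so it lies in $A(L)$. Being
divisible, it has trivial image in the finitely generated group
$A(L)/\tr(B(k))$. It is also Zariski dense in $A$, so $\tr$ is surjective.
Hence $E := G \times_A B_L$ is an extension of $B_L$ by $T$ which maps onto
$G$. Its $\ell$-power torsion is $L$-rational, since this holds for $G$ and for
$B_L$.

We claim that $E$ is defined over $k$. By the Weil-Barsotti
formula~\cite[\S 18]{OoGS} it is classified by an element $b$ of
$\Ext(B_L,T) = B^\vee(L)^u$, where $B^\vee$ is the dual abelian variety. Let
$n$ be a power of $\ell$. The sequence
$0 \to T[n] \to E[n] \to B[n] \to 0$ of free $\ZZ/n\ZZ$-modules splits. Choose
a complement $C \subseteq E(L)$ to $T[n]$ in $E[n]$. Then $E/C$ is an extension
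over $L$ of $B_L/B[n] \cong B_L$ by $T$, and $E$ is its pullback under
multiplication by $n$ on $B_L$. So $b$ is divisible in $B^\vee(L)^u$ by every
power of $\ell$. By the Lang-N\'eron theorem for $B^\vee_L$, the element $b$ is
torsion. It therefore lies in $B^\vee(k)^u$, which proves the claim.

Now work over $K$, and let $N$ be the reduced kernel of $E \to G$. As in any
algebraic subgroup of a semiabelian variety, the torsion points are dense in
$N$. They lie in $E(k)$, so $N$ and $E/N$ are defined over $k$. The isogeny
$E/N \to G$ has infinitesimal kernel. Hence for large $i$ the Frobenius isogeny
$E/N \to G_0 := (E/N)^{(p^i)}$ factors through an isogeny $h:G \to G_0$, which
is bijective because Frobenius is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Torsion points are dense in each irreducible component of the closure of
$X_\tor$. So we may assume that $X$ is irreducible with $X_\tor$ dense, and we
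must show that $X$ is special.

Choose $a \in X_\tor$. Let $H$ be the algebraic subgroup generated by $X-a$. It
is connected, hence semiabelian. Let $\pi:H \to G'$ be the quotient by the
stabilizer of $X-a$ in $H$, and put $X' := \pi(X-a)$. Then $X'$ is an
admissible subvariety of the semiabelian variety $G'$, and
$X - a = \pi^{-1}(X')$.

Lemmas~\ref{abelian} and~\ref{isotrivial}, applied to $X' \subseteq G'$, give a
bijective isogeny $h:G' \to H_0$ with $H_0$ a semiabelian variety defined over
$k$. The closed subvariety $X_0 := h(X')$ is the closure of $h(X'_\tor)$. This
set consists of torsion points, so it lies in $H_0(k)$, and therefore $X_0$ is
defined over $k$. As $h$ is bijective, $X = a + (h \circ \pi)^{-1}(X_0)$, which
is special.
\end{proof}

\end{document}
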